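\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=blue, linktocpage, urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\newcommand{\cop}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}

\keywords{K\"ahler manifolds, Bochner technique, Calabi curvature operator, stress-energy tensor}

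\begin{document}

\title[The Calabi curvature operator beyond $\frac n2$-positivity]{Hodge numbers and the Calabi curvature operator\\ beyond $\frac n2$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler $n$-fold whose Calabi curvature operator is $\lceil \frac n2\rceil$-positive is a rational cohomology $\PP^n$. For odd $n$ this weakens the hypothesis of Broder--Nienhaus--Petersen--Stanfield--Wink, and the new range contains the complex quadric. For even $n\geq 6$ we show that only the central Hodge number can differ from that of $\PP^n$ under $\left(\frac n2+1-\frac4n\right)$-positivity.

The usual Bochner curvature term can be negative under these hypotheses. We compensate for this with the Bochner formula for the stress-energy tensor of a harmonic form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

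\noindent The Bochner technique \cite{Bochner} converts positivity of curvature into vanishing of cohomology. On a K\"ahler manifold $X^n$, the curvature may be viewed as an operator on $(1,1)$-forms, as in \cite{PW2}, or as an operator on symmetric tensors of type $(2,0)$. The latter is the \emph{Calabi curvature operator} $\cop$ of Calabi--Vesentini \cite{CV}. In a unitary frame it is given by
\[
\la \cop S,S\ra=\sum R_{a\bar bc\bar d}\,S^{ac}\,\overline{S^{bd}} .
\]
If $\sigma_1\leq\sigma_2\leq\ldots$ are its eigenvalues and $k\geq1$, we write
\[
s_k(\cop)=\sigma_1+\ldots+\sigma_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\,\sigma_{\lfloor k\rfloor+1},
\]
and call $\cop$ \emph{$k$-positive} if $s_k(\cop)>0$ and \emph{$k$-nonnegative} if $s_k(\cop)\geq0$. These conditions become weaker as $k$ grows.

Ogiue--Tachibana \cite{OT} showed that a compact K\"ahler manifold with $\cop>0$ has the rational cohomology of $\PP^n$. Broder, Nienhaus, Petersen, Stanfield and Wink \cite[Theorem A]{BNPSW} proved that $\frac n2$-positivity suffices. Wang--Yang \cite{WY} improved the conditions for the Hodge numbers $h^{p,q}$ with $p\neq q$, but their conclusion $h^{p,p}=1$ again assumes $k\leq\frac n2$. Rigidity results for K\"ahler--Einstein metrics can be found in \cite{ELNPSW}.

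The constant $\frac n2$ comes from the complex quadric, for which $\cop$ has a simple eigenvalue $2-n$ and all other eigenvalues equal to $2$. For even $n$ the quadric has $b_n=2$, so the constant is optimal. For odd $n$ the quadric is a rational cohomology $\PP^n$ and gives no obstruction. Our main result shows that in this case $\frac n2$ is not the threshold.

\begin{maintheorem}\label{thmA}
A compact $n$-dimensional K\"ahler manifold with $\lceil\frac n2\rceil$-positive Calabi curvature operator has the rational cohomology of $\PP^n$.
\end{maintheorem}

For even $n$ this is the theorem of \cite{BNPSW}, and for $n=3$ it follows from the work of Ni--Wang--Zheng \cite{NWZ}. The new cases are all odd $n\geq5$. Both \cite{BNPSW} and \cite{WY} ask whether $X$ is biholomorphic to $\PP^n$ in the range that they cover. No such conclusion is possible in Theorem~\ref{thmA}, because every odd-dimensional quadric satisfies its hypothesis.

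There is a corresponding rigidity statement.

\begin{maintheorem}\label{thmB}
Let $X^n$ be a compact K\"ahler manifold of odd dimension $n\geq5$. If $\cop$ is $\frac{n+1}2$-nonnegative, then every harmonic form on $X$ is parallel. If in addition $\cop$ is $\frac{n+1}2$-positive at one point, then $X$ has the rational cohomology of $\PP^n$.
\end{maintheorem}

The estimates of \cite{BNPSW,WY} already reach $\frac{n+1}2$ for primitive forms of all bidegrees except $(1,1)$ and $(\frac{n-1}2,\frac{n-1}2)$. There they stop at $\frac n2$ and $\frac{n+1}2-\frac2{n+1}$, respectively. These two numbers are optimal for the pointwise positivity of the Bochner curvature term, see Remark~\ref{rmk:sharp}, so a different argument is required.

\begin{maintheorem}\label{thmC}
Let $X^n$ be a compact K\"ahler manifold with $n\geq5$, and suppose that
\begin{enumerate}
\item $p=1$ and $k=\frac{3n}4$, or
\item $n$ is odd, $p=\frac{n-1}2$ and $k=\frac{n+1}2$.
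\end{enumerate}
If $\cop$ is $k$-nonnegative, then the primitive harmonic $(p,p)$-forms are parallel. They vanish if in addition $\cop$ is $k$-positive at one point.
\end{maintheorem}

In even dimensions, part (a) shows that just beyond $\frac n2$ the conclusion of Theorem~\ref{thmA} can only fail in the bidegree in which it fails for the quadric.

\begin{maintheorem}\label{thmD}
Let $X^n$ be a compact K\"ahler manifold of even dimension $n\geq6$. If $\cop$ is $\left(\frac n2+1-\frac4n\right)$-positive, then $h^{p,q}(X)=h^{p,q}(\PP^n)$ for all $(p,q)\neq(\frac n2,\frac n2)$.
\end{maintheorem}

\begin{remark*}
The product $\PP^1\times\PP^{n-1}$ is $k$-positive for every $k>n-1$. Hence Theorem~\ref{thmA} is optimal for $n=3$, as well as for even $n$. For odd $n\geq5$ the optimal constant lies between $\frac{n+1}2$ and $n-1$, and we do not determine it. It is natural to ask whether, for $n\geq 3$, an $(n-1)$-positive Calabi curvature operator forces $X$ to be biholomorphic to $\PP^n$ or to the quadric. We are not able to decide this.
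\end{remark*}

Theorem~\ref{thmC} rests on the following observation. A form for which the usual estimate is nearly sharp singles out a proper complex subspace of the tangent space, and this subspace is recorded by the stress-energy tensor $T$ of the form. If the form is harmonic, then $T$ is a coclosed $(1,1)$-form. The Bochner formula for $T$ contributes the mixed curvatures between the subspace and its complement, which is the positivity that was missing. The resulting formula is quartic in the harmonic form.

The conservation law for the stress-energy tensor is classical, see \cite{BE} for the case of harmonic maps. Bochner identities weighted by a tensor built from the form itself appear, for holomorphic forms, in the work of Li--Ricci--Wink \cite{LRW}. We are not aware of an earlier use of the Bochner formula for $T$. The estimates are outlined at the beginning of Section~\ref{sec:main}.

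\section{Preliminaries and conventions}

\subsection{Conventions on forms}
All manifolds are connected. Let $(V,J,g)$ be a Euclidean vector space of real dimension $2n$ with a compatible complex structure. Let $Z_1,\ldots,Z_n$ be a unitary basis of $V^{1,0}$ with dual basis $Z^1,\ldots,Z^n$, and set $\omega_a=\sqrt{-1}\,Z^a\wedge\overline{Z^a}$. We use the Hermitian inner product, linear in the first slot, for which the \emph{monomials}
\[
\theta_1\wedge\ldots\wedge\theta_n,\qquad \theta_a\in\{1,\ Z^a,\ \overline{Z^a},\ \omega_a\},
\]
are orthonormal. Exterior multiplication by $Z^a$ and $\overline{Z^a}$ is denoted by $\eps_a$ and $\bar\eps_a$, and the adjoints by $\iota_a$ and $\bar\iota_a$. The Lefschetz operator is $L=\sqrt{-1}\sum\eps_a\bar\eps_a$, and a form is primitive if it is annihilated by $\Lambda=L^*$.

We identify a Hermitian matrix $T=(T_{a\bar b})$ with the real $(1,1)$-form $\sqrt{-1}\sum T_{a\bar b}Z^a\wedge\overline{Z^b}$, and denote its trace-free part by $\mathring T$.

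\subsection{Weights}
The sign and normalization of the curvature tensor are such that the Fubini--Study metric has $R_{a\bar bc\bar d}=\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}$. A symmetric tensor $S=\sum S^{ab}Z_a\otimes Z_b$ has norm $|S|^2=\sum|S^{ab}|^2$. As in \cite{BNPSW}, up to sign, it acts on forms by
\[
S\varphi=\sum S^{ab}\,\bar\eps_a\iota_b\varphi .
\]
To a form $\varphi$ we attach the nonnegative operator $A_\varphi$ on symmetric tensors defined by $\la A_\varphi S,S\ra=|S\varphi|^2$. We write $\|A\|$ for the operator norm.

The next lemma is the weight principle of \cite{PW1}, in the form used in \cite[Proposition 4.8]{BNPSW}.

\begin{lemma}\label{lem:weight}
If $A\geq0$ and $k\|A\|\leq\tr A$, then $\tr(\cop A)\geq\frac1k\,s_k(\cop)\tr A$.
\end{lemma}

\begin{proof}
In a unitary eigenbasis of $\cop$ we have $\tr(\cop A)=\sum\sigma_\nu A_{\nu\nu}$. The weights $A_{\nu\nu}$ lie in $[0,\frac1k\tr A]$ and add up to $\tr A$. The sum is smallest when the lowest eigenvalues receive the largest admissible weight.
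\end{proof}

\begin{lemma}\label{lem:total}
Every $(p,q)$-form $\varphi$ with $p+q\geq1$ satisfies
\[
\tr A_\varphi=\tfrac12\,p(n+1-q)|\varphi|^2-\tfrac12|\Lambda\varphi|^2,\qquad \|A_\varphi\|\leq\frac{p(q+1)}{p+q}\,|\varphi|^2 .
\]
In particular, a real $(1,1)$-form $T$ has $\tr A_T=\frac n2|\mathring T|^2$.
\end{lemma}

\begin{proof}
The inequality is the complex conjugate of \cite[Theorem 1.3]{WY}. For the trace, we have
\[
2\tr A_\varphi=\sum_{a,b}|\bar\eps_a\iota_b\varphi|^2+\sum_{a,b}\la\bar\eps_a\iota_b\varphi,\bar\eps_b\iota_a\varphi\ra .
\]
The first sum equals $p(n-q)|\varphi|^2$. Since $\bar\iota_b\bar\eps_a=\delta_{ab}-\bar\eps_a\bar\iota_b$, the second equals $p|\varphi|^2-|\Lambda\varphi|^2$.
\end{proof}

\subsection{The curvature term of the Bochner--Kodaira formula}
On a K\"ahler manifold we write $\nabla_a$ and $\nabla_{\bar a}$ for the covariant derivatives in the directions $Z_a$ and $\overline{Z_a}$, so that
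\[
\partial=\sum\eps_a\nabla_a,\quad \bar\partial=\sum\bar\eps_a\nabla_{\bar a},\quad \partial^*=-\sum\iota_a\nabla_{\bar a},\quad \bar\partial^*=-\sum\bar\iota_a\nabla_a .
\]
The complex conjugate of \cite[Theorem 1.2]{WY}, see also \cite[Lemma 3.7]{BNPSW}, is the pointwise identity
\begin{equation}\label{eq:BK}
\la\Delta_\partial\varphi,\varphi\ra=\la(\nabla^{1,0})^*\nabla^{1,0}\varphi,\varphi\ra+\tr(\cop A_\varphi).
\end{equation}
For $p\geq q$ and $p\geq1$, set
\[
\kappa_{p,q}=\frac{(p+q)(n+1-q)}{2(q+1)} .
\]
By Lemma~\ref{lem:total}, a primitive $(p,q)$-form satisfies $\kappa_{p,q}\|A_\varphi\|\leq\tr A_\varphi$. The following proposition collects what we need from \cite{BNPSW,WY}. The small parameter in its proof is that of \cite[Lemma 3.3]{LRW}.

\begin{proposition}\label{prop:linear}
Let $X^n$ be compact K\"ahler, $p\geq q$, $1\leq p+q\leq n$ and $k\leq\kappa_{p,q}$. If $p>q\geq1$, assume that $k<\kappa_{p,q}$. If $\cop$ is $k$-nonnegative, then the primitive harmonic forms of type $(p,q)$ and $(q,p)$ are parallel. They vanish if in addition $\cop$ is $k$-positive at one point.
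\end{proposition}

\begin{proof}
Let $\varphi$ be primitive and harmonic of type $(p,q)$. Integrating \eqref{eq:BK} for $\varphi$ and for $\bar\varphi$ gives
\[
\int_X|\nabla^{1,0}\varphi|^2+t\,|\nabla^{0,1}\varphi|^2+\tr(\cop A)=0,\qquad A=A_\varphi+tA_{\bar\varphi}.
\]
There is a constant $t>0$ with $k\|A\|\leq\tr A$. Indeed, any $t$ will do if $p=q$, and also if $q=0$, since then $A_{\bar\varphi}=0$. Otherwise $k<\kappa_{p,q}$ and a small $t$ will do. Lemma~\ref{lem:weight} now yields $\nabla\varphi=0$ and $s_k(\cop)\tr A=0$. Finally, $\tr A=0$ at a point forces $\varphi$ to vanish there, and hence everywhere.
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $\varphi$ be the sum of all monomials of type $(p,p)$ in which $\theta_a$ has degree one for $a\leq2p$ and $\theta_a=1$ for $a>2p$. Let $S=(2p)^{-1/2}\sum_{a\leq2p}Z_a\otimes Z_a$. Then $\varphi$ is real and primitive, and $|S\varphi|^2=\frac{p+1}2|\varphi|^2$, compare \cite[Remark 4.7]{BNPSW}. For $\kappa_{p,p}<c<k$, the algebraic Calabi operator $\cop=\operatorname{Id}-c\,\la\,\cdot\,,S\ra S$ is $k$-positive, and yet $\tr(\cop A_\varphi)<0$.
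\end{remark}

\section{Bochner formulae and the stress-energy tensor}

In this section we derive the integral formula that replaces \eqref{eq:BK} for real $(p,p)$-forms. Consider the operators
\[
E_{ab}=\delta_{ab}-\eps_b\iota_a-\bar\eps_a\bar\iota_b,\qquad E_{ab}^*=E_{ba}.
\]
Note that $E_{aa}$ multiplies a monomial by $1-\deg\theta_a$.

\begin{definition}
The \emph{stress-energy tensor} of a real $(p,p)$-form $\varphi$ is the Hermitian matrix $T=T(\varphi)$ with entries $T_{a\bar b}=\la E_{ab}\varphi,\varphi\ra$. Its polarization on real $(p,p)$-forms is denoted by $T(\varphi,\psi)$.
\end{definition}

The associated $(1,1)$-form does not depend on the unitary basis, and $\tr T=(n-2p)|\varphi|^2$. For the form in Remark~\ref{rmk:sharp}, $T$ is $|\varphi|^2$ times the projection onto the last $n-2p$ coordinates.

\begin{proposition}\label{prop:div}
If $\varphi$ is closed and coclosed, then $\sum_b\nabla_bT_{a\bar b}=0$. Equivalently, $\partial^*T=0$.
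\end{proposition}

\begin{proof}
We have $E_{ab}=\iota_a\eps_b-\bar\eps_a\bar\iota_b$ and $E_{ba}=\bar\iota_a\bar\eps_b-\eps_a\iota_b$. Hence
\begin{align*}
\sum_b\nabla_bT_{a\bar b}&=\sum_b\la E_{ab}\nabla_b\varphi,\varphi\ra+\sum_b\la\varphi,E_{ba}\nabla_{\bar b}\varphi\ra\\
&=\la\iota_a\partial\varphi+\bar\eps_a\bar\partial^*\varphi,\varphi\ra+\la\varphi,\bar\iota_a\bar\partial\varphi+\eps_a\partial^*\varphi\ra=0.\qedhere
\end{align*}
\end{proof}

We associate to $\varphi$ the real valued functions
\[
G=|\varphi|^2|\nabla^{1,0}\varphi|^2+2\sum_a|\la\nabla_a\varphi,\varphi\ra|^2,\qquad
F=-\sum_{a,b,c}\nabla_cT_{a\bar b}\,\overline{\nabla_aT_{c\bar b}} .
\]

\begin{proposition}\label{prop:quartic}
Let $\varphi$ be a real harmonic $(p,p)$-form on a compact K\"ahler manifold. For every constant $\lambda$,
\begin{equation}\label{eq:quartic}
\int_X(G-\lambda F)+\tr\Big(\cop\big(|\varphi|^2A_\varphi+\lambda A_T\big)\Big)=0 .
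\end{equation}
\end{proposition}

\begin{proof}
Since $\varphi$ is real, $\nabla_a|\varphi|^2=2\la\nabla_a\varphi,\varphi\ra$. Multiplying \eqref{eq:BK} by $|\varphi|^2$ and integrating by parts, we obtain
\[
\int_XG+|\varphi|^2\tr(\cop A_\varphi)=0 .
\]
Next we apply \eqref{eq:BK} to $T$. By Proposition~\ref{prop:div},
\[
\int_X|\partial T|^2=\int_X|\nabla^{1,0}T|^2+\tr(\cop A_T).
\]
On the other hand,
\[
|\partial T|^2=\tfrac12\sum_{a,b,c}|\nabla_cT_{a\bar b}-\nabla_aT_{c\bar b}|^2=|\nabla^{1,0}T|^2+F .
\]
Thus $\int_X\tr(\cop A_T)-F=0$, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:criterion}
In the situation of Proposition~\ref{prop:quartic}, let $\varphi$ be primitive with $p\geq1$. Suppose that there are constants $\lambda\geq0$ and $\vartheta<1$ such that at every point
\[
\lambda F\leq\vartheta\,G\qquad\text{and}\qquad k\|A\|\leq\tr A,\quad\text{where } A=|\varphi|^2A_\varphi+\lambda A_T .
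\]
If $\cop$ is $k$-nonnegative, then $\varphi$ is parallel. If in addition $\cop$ is $k$-positive at one point, then $\varphi=0$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:weight} and \eqref{eq:quartic} give $G=0$ and $s_k(\cop)\tr A=0$. The first equation shows that $|\varphi|$ is constant and then that $\varphi$ is parallel. The second implies the last claim, as $\tr A>0$ unless $\varphi=0$.
\end{proof}

\section{Main estimates and proofs of Theorems~\ref{thmA}--\ref{thmD}}\label{sec:main}

We have to verify the two hypotheses of Corollary~\ref{cor:criterion} with the same $\lambda$. The first bounds $\lambda$ from above and the second bounds it from below. In bidegree $(1,1)$ both follow by diagonalizing the form, see Proposition~\ref{prop:oneone}.

In bidegree $(m,m)$ with $n=2m+1$ we take $\lambda=\frac1{n-1}$. The gradient estimate, Proposition~\ref{prop:gradient}, comes from the restrictions that primitivity places on the eigenvalues of $T$. The weight estimate, Proposition~\ref{prop:weights}, says that $|S\varphi|^2$ can be close to its maximum only if $\mathring T$ is large. In both propositions the case $n=5$ needs an additional argument.

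\subsection{Bidegree $(1,1)$}

\begin{proposition}\label{prop:oneone}
Let $\varphi$ be a real primitive harmonic $(1,1)$-form on a compact K\"ahler manifold. Then $F\leq2G$. If $n\geq5$, then there is a constant $\lambda\in(0,\frac12)$ such that $A=|\varphi|^2A_\varphi+\lambda A_T$ satisfies $\frac{3n}4\|A\|\leq\tr A$.
\end{proposition}

\begin{proof}
As a Hermitian matrix, $\varphi$ is trace-free and $T=|\varphi|^2\operatorname{Id}-2\varphi^2$. At a given point we diagonalize $\varphi$, with eigenvalues $\mu_a$. Put $Y_{cab}=\nabla_c\varphi_{a\bar b}$ and $\xi_c=\la\nabla_c\varphi,\varphi\ra$. Then
\[
\nabla_cT_{a\bar b}=2\xi_c\delta_{ab}+P_{cab},\qquad P_{cab}=-2(\mu_a+\mu_b)Y_{cab}.
\]
Proposition~\ref{prop:div} says that $\sum_bP_{bab}=-2\xi_a$, and $Y_{cab}=Y_{acb}$ because $\varphi$ is closed. Expanding $F$, we find
\[
F=4|\xi|^2-\sum P_{cab}\overline{P_{acb}}=4|\xi|^2-4\sum(\mu_a+\mu_b)(\mu_c+\mu_b)|Y_{cab}|^2 .
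\]
Since $-4(\mu_a+\mu_b)(\mu_c+\mu_b)\leq(\mu_a-\mu_c)^2\leq2|\varphi|^2$, this is at most $2G$.

For the second claim we may assume that $|\varphi|=1$. We have $|S\varphi|^2=\sum_{a<b}|S^{ab}|^2(\mu_a-\mu_b)^2$, and similarly for $T$. Hence the nonzero eigenvalues of $2A$ are among the numbers
\[
w_{ab}=(\mu_a-\mu_b)^2\big(1+4\lambda(\mu_a+\mu_b)^2\big),\qquad a<b,
\]
and $2\tr A=n+4\lambda\big(n\sum_c\mu_c^4-1\big)$. First let $\lambda=\frac12$. Fix $a<b$ and put $x=(\mu_a-\mu_b)^2$, $y=(\mu_a+\mu_b)^2$ and $t=\frac{x+y}2$. Then $w_{ab}=x+2xy$ and $2\sum_c\mu_c^4\geq t^2+xy$, so
\begin{align*}
2\tr A-\tfrac{3n}4\,w_{ab}&\geq n\left(1+t^2-\tfrac34x-\tfrac12xy\right)-2\\
&=n\left(\tfrac7{16}+\left(t-\tfrac34-\tfrac y2\right)^2+\tfrac{y^2}4\right)-2\ \geq\ \tfrac3{16}.
\end{align*}
By compactness of the unit sphere, the left hand side remains positive for $\lambda$ slightly smaller than $\frac12$.
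\end{proof}

\subsection{The gradient estimate in bidegree $(m,m)$}
In this subsection and the next, $n=2m+1$ with $m\geq2$. Thus a unit $(m,m)$-form has $\tr T=1$.

For $I\subset\{1,\ldots,n\}$, the operators
\[
L_I=\sqrt{-1}\sum_{a\in I}\eps_a\bar\eps_a,\qquad\Lambda_I=L_I^*,\qquad H_I=[\Lambda_I,L_I]=\sum_{a\in I}E_{aa}
\]
define a representation of $\mathfrak{sl}_2$. It commutes with the representation associated to the complement $I^c$. The Casimir operator $C_I=\frac12H_I^2+L_I\Lambda_I+\Lambda_IL_I$ acts by $\frac12j(j+2)$ on an irreducible summand of highest weight $j$, and $j\leq|I|$.

\begin{lemma}\label{lem:casimir}
Let $\varphi$ be a primitive $(m,m)$-form, not necessarily real. Then
\begin{equation}\label{eq:casimir}
3\la H_I\varphi,\varphi\ra=\big\la\big(\tfrac32+C_I-C_{I^c}\big)\varphi,\varphi\big\ra
\end{equation}
and
\begin{equation}\label{eq:subsets}
-\frac{|I|}3\,|\varphi|^2\leq\la H_I\varphi,\varphi\ra\leq\frac{|I|+2}3\,|\varphi|^2 .
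\end{equation}
In particular, if $\varphi$ is real and $|\varphi|=1$, then the eigenvalues of $T(\varphi)$ lie in $[-\frac13,1]$.
\end{lemma}

\begin{proof}
Let $H$ and $C$ be the operators for the full index set. Then $H\varphi=\varphi$, $\Lambda\varphi=0$ and $C\varphi=\frac32\varphi$. Moreover,
\[
C+C_I-C_{I^c}=HH_I+L\Lambda_I+L_I\Lambda+\Lambda L_I+\Lambda_IL .
\]
When paired with $\varphi$ on both sides, the second and third terms vanish. Each of the other three gives $\la H_I\varphi,\varphi\ra$, because $[\Lambda,L_I]=[\Lambda_I,L]=H_I$. This proves \eqref{eq:casimir}.

Now decompose $\varphi$ into joint eigenvectors of $C_I$ and $C_{I^c}$, with highest weights $j$ and $j'$. Each component is again primitive of weight one, so $j'=j\pm1$ by the Clebsch--Gordan rule. The operator on the right of \eqref{eq:casimir} acts by $j+2$ if $j'=j-1$ and by $-j$ if $j'=j+1$. This gives \eqref{eq:subsets}. For the last claim take $|I|=1$ in an eigenbasis of $T$.
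\end{proof}

\begin{proposition}\label{prop:gradient}
Let $c_5=\frac{44}{45}$, and $c_n=\frac{n+5}9$ for $n\geq7$. Real primitive $(m,m)$-forms $\varphi$ and $\psi$ satisfy
\[
|T(\varphi,\psi)|^2\leq c_n\left(|\varphi|^2|\psi|^2+2\la\varphi,\psi\ra^2\right).
\]
Consequently, $F\leq4c_nG$ for a real primitive $(m,m)$-form on a K\"ahler manifold.
\end{proposition}

\begin{proof}
Let $B$ be a Hermitian matrix with $|B|=1$. Suppose that the quadratic form $\psi\mapsto\tr(B\,T(\psi))$ takes values in $[d-h,d+h]$ on real primitive unit forms. Then
\begin{align*}
|\tr(B\,T(\varphi,\psi))|&\leq h|\varphi||\psi|+|d|\,|\la\varphi,\psi\ra|\\
&\leq\left(h^2+\tfrac12d^2\right)^{1/2}\left(|\varphi|^2|\psi|^2+2\la\varphi,\psi\ra^2\right)^{1/2}.
\end{align*}
It therefore suffices to find such $d$ and $h$ with $h^2+\frac12d^2\leq c_n$. We work in an eigenbasis of $B$, with eigenvalues $b=(b_1\geq\ldots\geq b_n)$, so that $\tr(B\,T(\psi))=\sum b_a\la E_{aa}\psi,\psi\ra$.

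\emph{The case $n\geq7$.} Let $|\psi|=1$. By \eqref{eq:subsets}, applied to $I$ and to $I^c$, the sum of any $j$ of the numbers $\la E_{aa}\psi,\psi\ra$ is at most $\min(\frac{j+2}3,1+\frac{n-j}3)$. These bounds are the partial sums of
\[
v=\big(1,\underbrace{\tfrac13,\ldots,\tfrac13}_{m},\underbrace{-\tfrac13,\ldots,-\tfrac13}_{m}\big),
\]
and the total sum is $1$ in both cases. Summation by parts shows that $b\cdot v'\leq\tr(B\,T(\psi))\leq b\cdot v$, where $v'$ is $v$ in reverse order. So we may take $h=b\cdot\frac{v-v'}2$ and $d=b\cdot\frac{v+v'}2$. The vectors $\frac{v-v'}2$ and $\frac{v+v'}2$ are orthogonal, with squared norms $\frac{n+5}9$ and $\frac13$. Bessel's inequality gives $h^2+\frac12d^2\leq\frac{n+5}9$.

\emph{The case $n=5$.} Write $b_a=\beta_a+t$ with $\sum\beta_a=0$, so that $|\beta|^2+5t^2=1$. Let $[d_0-h,d_0+h]$ be the range of $\sum\beta_a\la E_{aa}\psi,\psi\ra$ on all complex primitive unit $(2,2)$-forms. We claim that
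\begin{equation}\label{eq:five}
h^2+d_0^2\leq c_5|\beta|^2 .
\end{equation}
This suffices, since we may take $d=d_0+t$, and then $h^2+\frac12d^2\leq c_5|\beta|^2+t^2\leq c_5$.

To prove \eqref{eq:five}, we normalize $|\beta|=1$. The operators $E_{aa}$ and $\Lambda$ leave the degree one factors of a monomial unchanged. Hence our Hermitian form splits into blocks indexed by these factors. If $Z^b\wedge\overline{Z^c}\wedge\psi'$ lies in one block, then $\frac1{\sqrt2}(\omega_b-\omega_c)\wedge\psi'$ is primitive, has the same norm, and gives the same value. So the whole range is attained on the block without degree one factors.

The monomials without degree one factors span the $\mathfrak{sl}_2$-module $(\CC^2)^{\otimes5}$, and our block consists of its highest weight vectors of weight one. We adjoin a sixth factor $\CC^2$, labelled $0$, and identify the block with the space $W$ of invariants in $(\CC^2)^{\otimes6}$. On $W$, the Casimir operator $C_{\{a\}^c}$ of four factors equals that of the two remaining factors $0$ and $a$. The latter is $2(1+\tau_a)$, where $\tau_a$ is the transposition $(0\,a)$. Since $C_{\{a\}}=\frac32$, equation \eqref{eq:casimir} shows that the compression of $E_{aa}$ to $W$ is $\frac13(1-2\tau_a)$. Our Hermitian form is thus represented by $-\frac23M$, where $M=\sum\beta_a\tau_a$.

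The trace of a permutation on $W$ is the number of its invariant $3$-subsets minus the number of its invariant $2$-subsets. It equals $5$, $-1$, $1$ and $0$ for the identity, a $3$-cycle, a product of two disjoint transpositions and a $5$-cycle, respectively. It follows that $\tr M^2=6$. In the expansion of $\tr M^4$, for distinct $a,b,c$:
\begin{itemize}
\item $\tau_a^4$ has trace $5$;
\item the four orderings of $\tau_a^3\tau_b$ have trace $-1$;
\item four orderings of $\tau_a^2\tau_b^2$ have trace $5$, and two have trace $-1$;
\item eight orderings of $\tau_a^2\tau_b\tau_c$ have trace $-1$, and four have trace $1$;
\item products of four distinct factors have trace $0$.
\end{itemize}
With $r=\sum\beta_a^4\geq\frac15$, the corresponding monomial symmetric functions of $\beta$ in the first four cases are $r$, $-r$, $\frac{1-r}2$ and $r-\frac12$. Therefore
\[
\tr M^4=5r+4r+9(1-r)-4\left(r-\tfrac12\right)=11-4r\leq\tfrac{51}5 .
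\]
Let $y$ be the mean of the squares of the largest and the smallest eigenvalue of $M$, so that $h^2+d_0^2=\frac49y$. The squares of the other three eigenvalues add up to $6-2y$, and hence
\[
2y^2+\tfrac13(6-2y)^2\leq\tfrac{51}5 .
\]
The left hand side is increasing for $y\geq\frac65$ and exceeds $\frac{51}5$ at $y=\frac{11}5$. Thus $y<\frac{11}5$, which proves \eqref{eq:five}.

For the final claim, let $e_1,\ldots,e_{2n}$ be a real orthonormal basis. The forms $\nabla_{e_j}\varphi$ are real and primitive, and $\nabla_{e_j}T=2T(\varphi,\nabla_{e_j}\varphi)$. By Cauchy--Schwarz,
\begin{align*}
F\leq|\nabla^{1,0}T|^2=\tfrac12\sum_j|\nabla_{e_j}T|^2
&\leq2c_n\sum_j\left(|\varphi|^2|\nabla_{e_j}\varphi|^2+2\la\nabla_{e_j}\varphi,\varphi\ra^2\right)\\
&=4c_nG.\qedhere
\end{align*}
\end{proof}

\subsection{The weight estimate in bidegree $(m,m)$}
Let $\varphi$ be a real primitive $(m,m)$-form and $S$ a symmetric tensor, both of norm one. By the Takagi factorization, there is a unitary basis in which
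\[
S=\sum_a\rho_aZ_a\otimes Z_a,\qquad\rho_1\geq\ldots\geq\rho_n\geq0,\qquad\sum_a\rho_a^2=1 .
\]
In this basis we set
\[
D=\min\Big(1,\sum_aT_{a\bar a}^2\Big)\in\left[\tfrac1n,1\right],\qquad x=\rho_1^2+\rho_2^2 .
\]
The next lemma starts from the third estimate in the proof of \cite[Proposition 4.6]{BNPSW} and keeps track of its defect.

\begin{lemma}\label{lem:sectors}
We have
\begin{align}
|S\varphi|^2&\leq\tfrac12+\tfrac14\sqrt{4m^2-(4m-1)(1-D)},\label{eq:est1}\\
|S\varphi|^2&\leq\tfrac12+\tfrac14\Big(\sqrt{2x}+\sqrt{(2m-2)(1-x)}\Big)^2.\label{eq:est2}
\end{align}
\end{lemma}

\begin{proof}
Write $\varphi=\sum_N\varphi_N$, where $\varphi_N$ collects the monomials for which $N=\{a:\deg\theta_a=1\}$. Each $\varphi_N$ is real and primitive, and $|N|$ is even and at most $2m$. Put $w_N=|\varphi_N|^2$ and $\rho(N)=\sum_{a\in N}\rho_a$.

The operator $S=\sum\rho_a\bar\eps_a\iota_a$ and its adjoint preserve $N$. Since $\varphi_N$ is real, $S^*\varphi_N$ is the complex conjugate of $S\varphi_N$. Hence $|S\varphi_N|^2=\la K\varphi_N,\varphi_N\ra$, where $K=\frac12(S^*S+SS^*)$. In the basis of monomials, $K$ is a symmetric matrix with nonnegative entries. Consider a monomial with factors $Z^a$ for $a\in I$ and $\overline{Z^b}$ for $b\in I'$, where $N=I\sqcup I'$. Its row sum is
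\[
\tfrac12\sum_{a\in N}\rho_a^2+\rho(I)\rho(I')\leq\tfrac12+\tfrac14\rho(N)^2 .
\]
The largest row sum bounds the norm, and so
\begin{equation}\label{eq:rowsum}
|S\varphi|^2\leq\tfrac12+\tfrac14\sum_Nw_N\,\rho(N)^2 .
\end{equation}
As $\rho(N)\leq\rho_1+\ldots+\rho_{2m}$, estimate \eqref{eq:est2} follows from Cauchy--Schwarz.

For \eqref{eq:est1}, let $\mathbf 1_N$ be the indicator vector of $N$ and $\Gamma=\sum w_N\mathbf 1_N\mathbf 1_N^{t}$. The sum in \eqref{eq:rowsum} is $\rho^t\Gamma\rho$, which is at most the Hilbert--Schmidt norm $|\Gamma|$, and
\[
|\Gamma|^2=\sum_{N,N'}w_Nw_{N'}|N\cap N'|^2\leq4m^2 .
\]
This settles the case $D=1$, so assume that $D<1$. Let $w_a$ be the weight of $N=\{a\}^c$, and put $w=\sum w_a$ and $U=\sum w_a^2$. Two distinct sets of size $2m$ have $2m-1$ common elements, and all other sets have size at most $2m-2$. Thus
\begin{align*}
|\Gamma|^2&\leq(2m-1)^2w^2+(4m-1)U+(2m-2)^2(1-w^2)\\
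&=4m^2-(4m-1)(1-U)-(4m-3)(1-w^2).
\end{align*}
In a monomial of degree $2m$ with $N=\{b\}^c$ we have $\theta_b=1$, so $E_{aa}$ acts on it by $\delta_{ab}$. Applying \eqref{eq:subsets} to the remaining components $\varphi_N$, we obtain $T_{a\bar a}=w_a+t_a$ with $t_a\geq-\frac13(1-w)$. Hence
\[
D\geq U+2\sum_aw_at_a\geq U-\tfrac23w(1-w)\geq U-\tfrac13(1-w^2).
\]
Since $\frac{4m-1}3\leq4m-3$, we conclude that $|\Gamma|^2\leq4m^2-(4m-1)(1-D)$.
\end{proof}

\begin{proposition}\label{prop:weights}
If $\varphi$ is a real primitive $(m,m)$-form, then $A=|\varphi|^2A_\varphi+\frac1{2m}A_T$ satisfies $(m+1)\|A\|\leq\tr A$.
\end{proposition}

\begin{proof}
We may assume that $|\varphi|=1$. By Lemma~\ref{lem:total}, we have to show for every unit tensor $S$ that
\begin{equation}\label{eq:goal}
(m+1)\Big(|S\varphi|^2+\frac1{2m}|ST|^2\Big)\leq\frac{m(m+2)}2+\frac n{4m}|\mathring T|^2 .
\end{equation}
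In the basis chosen above,
\begin{gather*}
|ST|^2=\sum_{a<b}|\rho_aT_{a\bar b}-\rho_bT_{b\bar a}|^2\leq\sum_{a<b}(\rho_a+\rho_b)^2|T_{a\bar b}|^2,\\
|\mathring T|^2\geq D-\tfrac1n+2\sum_{a<b}|T_{a\bar b}|^2 .
\end{gather*}
For $(a,b)\neq(1,2)$ we have
\[
(\rho_a+\rho_b)^2\leq(\rho_1+\rho_3)^2\leq\tfrac32(\rho_1^2+2\rho_3^2)\leq\tfrac32\leq\tfrac n{m+1},
\]
so these terms of $|ST|^2$ are absorbed by the right hand side of \eqref{eq:goal}. For the remaining pair, $(\rho_1+\rho_2)^2\leq2x$. Also $|T_{1\bar2}|\leq\frac23$, because $\|T-\frac13\operatorname{Id}\|\leq\frac23$ by Lemma~\ref{lem:casimir}. It therefore suffices to prove that
\begin{equation}\label{eq:reduced}
(m+1)|S\varphi|^2+\delta\leq\frac{m(m+2)}2+\frac{nD-1}{4m},
\end{equation}
where $\delta=\frac2{9m}\max\big(0,\,2(m+1)x-n\big)$.

\emph{The case $\delta=0$.} The square root in \eqref{eq:est1} is at most $2m-\frac{4m-1}{4m}(1-D)$. Since $(m+1)(4m-1)\geq4n$ for $m\geq2$, we get
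\[
(m+1)|S\varphi|^2\leq\frac{(m+1)^2}2-\frac n{4m}(1-D)=\frac{m(m+2)}2+\frac{nD-1}{4m}.
\]

\emph{The case $\delta>0$ and $m\geq3$.} Here $1-x<\frac1{2(m+1)}$ and $\delta<\frac14$. By \eqref{eq:est2},
\[
(m+1)|S\varphi|^2\leq\tfrac{m+1}2+\tfrac14\Big(\sqrt{2(m+1)}+\sqrt{m-1}\Big)^2\leq2m+\tfrac34 .
\]
As $2m+1\leq\frac{m(m+2)}2$ and $nD\geq1$, inequality \eqref{eq:reduced} follows.

\emph{The case $\delta>0$ and $m=2$.} Here $\frac56<x\leq1$, and \eqref{eq:reduced} reads
\[
3|S\varphi|^2+\frac{6x-5}9\leq\frac{31+5D}8 .
\]
By \eqref{eq:est2}, the left hand side is at most
\[
f(x)=3+3\sqrt{x(1-x)}+\frac{6x-5}9 .
\]
The function $f$ is decreasing on $[\frac56,1]$, with $f(\frac56)=3+\frac{\sqrt5}2<\frac{33}8$ and $f(\frac89)<4$. This proves the claim if $D\geq\frac25$, and also if $x\geq\frac89$, since $D\geq\frac15$. Otherwise $\delta\leq\frac1{27}$ and $D\leq\frac25$. Using \eqref{eq:est1} and $\sqrt z\leq\frac z7+\frac74$, we find
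\[
3|S\varphi|^2+\delta\leq\tfrac32+\tfrac34\sqrt{9+7D}+\tfrac1{27}\leq\tfrac{423}{112}+\tfrac1{27}+\tfrac34D .
\]
This is less than $\frac{31+5D}8$, because $\frac1{27}+\frac D8\leq\frac1{27}+\frac1{20}<\frac{11}{112}$.
\end{proof}

\subsection{Proofs of the main theorems}
\leavevmode\vspace{2mm}

\textbf{Proof of Theorem~\ref{thmC}.} By passing to real and imaginary parts, we may assume that the form is real. In case (a), Proposition~\ref{prop:oneone} verifies the hypotheses of Corollary~\ref{cor:criterion} with $\vartheta=2\lambda<1$. In case (b), Propositions~\ref{prop:gradient} and \ref{prop:weights} verify them with $\lambda=\frac1{n-1}$ and $\vartheta=\frac{4c_n}{n-1}$. Indeed, $\vartheta=\frac{44}{45}$ for $n=5$, and $\vartheta=\frac{4(n+5)}{9(n-1)}\leq\frac89$ for $n\geq7$. \hfill\qed\vspace{2mm}

\textbf{Proof of Theorem~\ref{thmB}.} Write $n=2m+1$ and $k=m+1$. By the Hodge and Lefschetz decompositions and complex conjugation, it is enough to consider primitive harmonic $(p,q)$-forms with $p\geq q$ and $1\leq p+q\leq n$. We must show that they are parallel, and that they vanish if $\cop$ is $k$-positive at one point.

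Since $k\leq\frac{3n}4$, Theorem~\ref{thmC} covers the bidegrees $(1,1)$ and $(m,m)$. For the others we check the hypothesis of Proposition~\ref{prop:linear}. Note that $\kappa_{p,q}$ is increasing in $p$, and that
\[
\kappa_{q,q}=n+2-q-\frac{n+2}{q+1},\qquad\kappa_{q+1,q}=n+\frac32-q-\frac{n+2}{2(q+1)}
\]
are concave in $q$.
\begin{itemize}
\item If $q=0$, then $\kappa_{p,0}\geq\frac{n+1}2=k$.
\item If $p>q\geq1$, then $q\leq m$. Both $\kappa_{2,1}=\frac{3n}4$ and $\kappa_{m+1,m}=m+\frac32-\frac1{2(m+1)}$ exceed $k$. Hence $\kappa_{p,q}>k$.
\item If $2\leq p=q\leq m-1$, then $m\geq3$. Both $\kappa_{2,2}=\frac{4m}3$ and $\kappa_{m-1,m-1}=m+2-\frac3m$ are at least $k$. Hence $\kappa_{p,p}\geq k$.
\end{itemize}
Once all these forms vanish, the cohomology ring is generated by the K\"ahler class. \hfill\qed\vspace{2mm}

\textbf{Proof of Theorem~\ref{thmA}.} For odd $n\geq5$ this is contained in Theorem~\ref{thmB}, and for even $n$ it is \cite[Theorem A]{BNPSW}. For $n=1$ it follows from the Gauss--Bonnet theorem.

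Let $n=3$. In any unitary basis, $2(R_{1\bar12\bar2}+R_{1\bar13\bar3})$ is the trace of $\cop$ over the two orthonormal tensors $\frac1{\sqrt2}(Z_1\otimes Z_a+Z_a\otimes Z_1)$, $a=2,3$, and is therefore positive. That is, $X$ has positive orthogonal Ricci curvature. By \cite{NWZ}, a compact K\"ahler threefold with this property is biholomorphic to $\PP^3$ or to the quadric. \hfill\qed\vspace{2mm}

\textbf{Proof of Theorem~\ref{thmD}.} Write $n=2m$ with $m\geq3$, and $k=m+1-\frac2m$. Primitive $(m,m)$-forms contribute only to $h^{m,m}$. So we must show that the primitive harmonic forms of all other bidegrees $(p,q)\neq(0,0)$ with $p\geq q$ vanish.

We have $k=\kappa_{m-1,m-1}\leq\kappa_{2,2}$. Moreover, $k$ is smaller than each of $\kappa_{2,1}=\frac{3n}4$, $\kappa_{m,m-1}=m+\frac32-\frac1m$ and $\kappa_{2,0}=n+1$. By concavity as above, Proposition~\ref{prop:linear} covers all bidegrees in question except $(1,1)$ and $(1,0)$. Theorem~\ref{thmC}(a) gives $h^{1,1}=1$. If $\alpha$ were a nonzero holomorphic $1$-form, then $\sqrt{-1}\,\alpha\wedge\bar\alpha$ would represent a nonzero $(1,1)$-class with square zero. This is impossible, since every such class is a multiple of the K\"ahler class. \hfill\qed

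\end{document}
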